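# A direct proof of Fujino's theorem on the base of a log Calabi–Yau fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino proved that the klt property descends along a log Calabi–Yau fibration, up to an arbitrarily small ample perturbation. His proof rests on Kawamata's positivity theorem. We construct the boundary directly, from one $L^2$ extension on an affine fibre power and Fubini's theorem. The only substantial inputs are resolution of singularities and Hörmander's $L^2$ estimate.

## 1. Introduction

We work over $\mathbb C$. A pair $(X,\Delta)$, with $K_X+\Delta$ $\mathbb Q$-Cartier, is *sub klt* if its crepant boundary on a log resolution has all coefficients $<1$. It is *klt* if moreover $\Delta\ge0$. We prove the main theorem of [Fu] in full.

**Theorem** ([Fu, Theorem 0.2]). *Let $(X,\Delta)$ be a proper sub klt pair, and let $f:X\to S$ be a proper surjective morphism with connected fibres onto a normal variety. Assume that $f_*\mathcal O_X(\lceil-\Delta\rceil)$ has generic rank one, and that $K_X+\Delta\sim_{\mathbb Q}f^*A$ for a $\mathbb Q$-Cartier $\mathbb Q$-divisor $A$. Let $H$ be an ample Cartier divisor on $S$, and let $\varepsilon>0$ be rational. Then there is a $\mathbb Q$-divisor $B$ such that $(S,B)$ is sub klt and*
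$$K_S+B\sim_{\mathbb Q}A+\varepsilon H,\qquad K_X+\Delta+\varepsilon f^*H\sim_{\mathbb Q}f^*(K_S+B).$$
*If $f_*\mathcal O_X(\lceil-\Delta\rceil)=\mathcal O_S$, then $B$ can be chosen effective. In that case $(S,B)$ is klt, and $S$ has rational singularities.*

### Earlier proofs

The proofs known to me first show that the moduli part of the canonical bundle formula is nef on a suitable birational model of $S$. One then perturbs it to an ample divisor and pushes a general member down to $S$. The difficulty lies in the nefness, and there are three approaches to it.

* **Hodge theory.** Fujino, adapting an argument of Nakayama, quotes Kawamata's positivity theorem [Ka, Theorem 2]. Its proof uses covering constructions and the semipositivity of canonical extensions of Hodge bundles. With more Hodge theory, Ambro [Am] removed the term $\varepsilon H$ for projective klt pairs. We do not reprove that refinement.
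* **Positivity of direct images.** Berndtsson–Păun [BP] used this to prove a version of subadjunction. Kim [Ki] and Takayama gave analytic proofs of nefness; see Gongyo–Takayama [GT], which allows the rank one hypothesis above, and Hacon–Păun [HP]. On a normal crossing or toroidal model of the fibration, the $L^2$ metric is semipositive by the positivity of direct images [PT]. One then proves that its Lelong numbers on the moduli part vanish, and deduces nefness.
* **Foliations.** Ambro–Cascini–Shokurov–Spicer [ACSS] obtain positivity of the moduli part from the minimal model program and a cone theorem for foliations.

### What is new

The theorem is known; the contribution is a proof that bypasses nefness. It uses no Hodge theory, no positivity theorem for direct images, no Lelong numbers and no minimal model program. The fibration needs no base change and no normal crossing or toroidal model.

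Here is the idea. The relation $K_X+\Delta\sim_{\mathbb Q}f^*A$ gives a volume form on an open subset of $X$. Let $\Phi(s)$ be the volume of the fibre over $s$. By Fubini's theorem, the sub klt condition on $X$ says that $\Phi$ is integrable. Extending the constant function $1$ from the fibres of an $m$-fold fibre power produces sections $u_j$ on $S$ with
$$\Big(\sum|u_j|^2\Big)^{-1/m}\lesssim\Phi,$$
up to a factor that is harmless for large $m$. Hence $|u|^{-2/m}$ is integrable for some linear combination $u$ of the $u_j$. This is the sub klt condition on $S$.

The fibre power is smooth and affine and is never compactified. We need neither a pointwise upper bound for $\Phi$ nor the plurisubharmonicity of $-\log\Phi$.

The extension lemma we use is an easy case of the Ohsawa–Takegoshi theorem, which is already one of the ingredients of [BP] and [PT]. So that no work is hidden there, §4 derives it from Hörmander's estimate. Otherwise we use only resolution of singularities and textbook facts: generic smoothness, generic base change, removable singularities, GAGA and Bertini. As in [Fu], the last assertion of the theorem is the standard fact that klt singularities are rational [KM, Theorem 5.22].

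**Sources of the ideas.** Fibre powers are Viehweg's device [Vi]. They have been combined with $L^2$ extension before, for example in [DWZZ]. Bounding a Bergman kernel from below by extension, and deducing integrability, comes from Demailly's approximation theorem [De2, DK]. The local estimate in Step 3 is standard; compare [GT, Theorem 3.1.2]. Step 1 reproves two elementary observations from [Fu]. Section 4 adapts Chen's argument [Ch], which builds on an idea of Berndtsson–Charpentier.

## 2. Two lemmas

We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ independent of the point, and $a\asymp b$ if $a\lesssim b\lesssim a$.

In local coordinates $x$, let $|dx|^2$ denote Lebesgue measure. A rational $r$-canonical form $\theta=g\,(dx)^{\otimes r}$ defines the measure $|\theta|^{2/r}=|g|^{2/r}|dx|^2$.

Let $N$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor on a normal proper variety. Choose $k>0$ with $kN$ Cartier, and a continuous hermitian metric on $\mathcal O(kN)$. Let $\|N\|$ be the $k$-th root of the norm of the canonical rational section. Locally $\|N\|\asymp|g|^{1/k}$, where $g$ is an equation of $kN$. Up to $\asymp$, this function is independent of the choices, multiplicative in $N$, and compatible with pullback.

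**Lemma 1** (volume test). *Let $T$ be a normal proper variety, $\theta\ne0$ a rational $r$-canonical form on $T$, and $N$ a $\mathbb Q$-Cartier $\mathbb Q$-divisor. Then $(T,N-\frac1r\operatorname{div}\theta)$ is sub klt if and only if*
$$\int_{T_{\rm reg}}\|N\|^{-2}|\theta|^{2/r}<\infty.$$

*Proof.* On a log resolution $\pi$, the crepant boundary is $\pi^*N-\frac1r\operatorname{div}\pi^*\theta=\sum b_iE_i$. In coordinates adapted to the $E_i$, the integrand is $\asymp\prod|x_i|^{-2b_i}|dx|^2$. This is locally integrable exactly when all $b_i<1$. ∎

Call a volume form *flat* if it is locally $|g|^2|dx|^2$ with $g$ holomorphic and nowhere zero. For example, $|\theta|^{2/r}$ is flat away from the zeros and poles of $\theta$.

Let $z:U\to\mathbb C^n$ be a local biholomorphism, with $n\ge1$. Put $dz=dz_1\wedge\dots\wedge dz_n$ and $\lambda=|dz|^2$. If $p:Z\to U$ is a holomorphic submersion, a volume form $\mu$ on $Z$ induces volume forms $\mu_s=\mu/\lambda$ on the fibres $Z_s$. Explicitly, if $\mu=a(z,x)|dz|^2|dx|^2$ in local coordinates $(z,x)$, then $\mu_s=a(z(s),x)|dx|^2$.

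**Lemma 2** (extension of the constant $1$). *Suppose that $Z$ is Stein, $p$ is surjective and $\mu$ is flat. Let $s\in U$ satisfy $\mu_s(Z_s)<\infty$. Then there is a holomorphic function $F$ on $Z$ with $F|_{Z_s}=1$ and*
$$\int_Z\frac{|F|^2}{(1+|z\circ p-z(s)|^2)^{n+2}}\,\mu\ \le\ C_n\,\mu_s(Z_s),$$
*where $C_n$ depends only on $n$.*

This is a special case of Ohsawa's form [Oh] of the Ohsawa–Takegoshi theorem [OT]. It is proved in §4.

## 3. Proof of the theorem

The variety $S$ is proper and carries an ample divisor, so it is projective. We may assume that $n=\dim S\ge1$.

### Step 1. The discriminant

Take a log resolution $\pi:Y\to X$, write $K_Y+D=\pi^*(K_X+\Delta)$, and put $h=f\circ\pi$. The fibres of $h$ are connected. Since $\lceil-D\rceil\ge0$ and $\pi_*D=\Delta$, we have
$$\mathcal O_S\subset h_*\mathcal O_Y(\lceil-D\rceil)\subset f_*\mathcal O_X(\lceil-\Delta\rceil).\tag{1}$$
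In particular, the middle sheaf has rank one.

Let $P\subset S$ be a prime divisor. For a prime divisor $E\subset Y$ with $h(E)=P$, let $d_E$ be its coefficient in $D$. Let $e_E$ be its multiplicity in $h^*P$, computed over the generic point of $P$. Put
$$b_P=\max_{h(E)=P}\frac{d_E+e_E-1}{e_E},\qquad \Delta_S=\sum_P b_PP.$$
The sum is finite by generic smoothness.

If $b_P<0$, then $\lceil-d_E\rceil\ge e_E$ for every such $E$. So if $t$ is a local equation of $P$, then $1/t$ is a section of $h_*\mathcal O_Y(\lceil-D\rceil)$ at the generic point of $P$. By (1), this cannot happen when $f_*\mathcal O_X(\lceil-\Delta\rceil)=\mathcal O_S$. In that case, therefore, $\Delta_S\ge0$.

Thus both parts of the theorem follow once we find a sub klt pair $(S,B)$ with
$$K_S+B\sim_{\mathbb Q}A+\varepsilon H\qquad\text{and}\qquad B\ge\Delta_S.$$

### Step 2. The fibre volume

Choose a nonempty affine open set $V\subset Y\setminus\operatorname{Supp}D$ and a transcendence basis $z=(z_1,\dots,z_n)$ of $\mathbb C(S)$. Choose an effective ample Cartier divisor $G$ whose complement $U$ is so small that:

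* $U$ is smooth, lies in $h(V)$, and misses the supports of $A$ and $\Delta_S$;
* $z:U\to\mathbb C^n$ is étale, and $h$ is smooth over $U$;
* $H^0(Y_s,\mathcal O_Y(\lceil-D\rceil)|_{Y_s})=\mathbb C$ for every $s\in U$.

The last condition can be arranged by (1) and generic base change. Replace $V$ by $V\cap h^{-1}(U)$. Then $V\to U$ is a smooth surjection of affine varieties. Each fibre $V_s$ is a dense Zariski open subset of the connected manifold $Y_s$, so it is connected.

Put $K_S=\operatorname{div}(dz)$, $\lambda=|dz|^2$ and $w=(1+|z|^2)^{-n-2}$. After replacing $G$ by a multiple, we have
$$K_S\le G\qquad\text{and}\qquad w\gtrsim\|G\|^2\ \text{ on }U.\tag{2}$$
Put $M=A-K_S-\Delta_S$. Fix an integer $m\ge2$ so large and divisible that:

* $mM$ is integral;
* $\varepsilon H-\frac2mG$ is ample;
* $(Y,D+\frac3mh^*G)$ is sub klt.

Since $K_Y+D\sim_{\mathbb Q}h^*A$, for some $r$ there is a rational $r$-canonical form $\theta$ on $Y$ with $\frac1r\operatorname{div}\theta=h^*A-D$. The volume form $\nu=|\theta|^{2/r}$ is flat on $V$. Define
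$$\Phi(s)=\nu_s(V_s)\in(0,\infty]\qquad(s\in U).$$
Fubini's theorem and Lemma 1 give
$$\int_U\big\|A+\tfrac3mG\big\|^{-2}\,\Phi\,\lambda=\int_V\big\|h^*(A+\tfrac3mG)\big\|^{-2}\,\nu<\infty.\tag{3}$$
In particular, $\Phi$ is finite almost everywhere.

The rank one hypothesis enters through the following fact.

> $(*)$ For $s\in U$, every holomorphic function $F\in L^2(V_s,\nu_s)$ is constant.

Indeed, the density of $\nu_s$ on $Y_s$ is $\asymp\|D\|^{-2}$. A local equation $g$ of $\lceil-D\rceil$ satisfies $|g|^2\lesssim\|D\|^{-2}$. So $gF$ is locally square integrable on $Y_s$, and it extends holomorphically across $Y_s\setminus V_s$. Hence $F$ is a section of $\mathcal O_Y(\lceil-D\rceil)|_{Y_s}$, and the only such sections are the constants.

### Step 3. A linear system on $S$

Let $W$ be the space of holomorphic functions $u$ on $U$ with
$$\|u\|_W^2:=\int_U|u|^2\,\Phi^m\,w\,\lambda<\infty.$$
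Put $L=mM+2G$, an integral Weil divisor supported on $\operatorname{Supp}G$. We claim that
$$W\subset H^0(S,\mathcal O_S(L)).\tag{4}$$

Let $P$ be a component of $G$. Choose $E$ attaining the maximum $b_P$, and write $d=d_E$, $e=e_E$, $a=\operatorname{ord}_PA$ and $k=\operatorname{ord}_PK_S$. At a general point of $E$, the map $E\to P$ is smooth. So there are analytic coordinates $x=(x_1,\dots,x_n,x')$ at that point, and $t=(t_1,\dots,t_n)$ at its image, such that
$$E=\{x_1=0\},\qquad P=\{t_1=0\},\qquad h(x)=(x_1^e,x_2,\dots,x_n).$$
In these coordinates
$$\nu\asymp|x_1|^{2(ea-d)}|dx|^2,\qquad h^*\lambda\asymp|x_1|^{2(ek+e-1)}|dx_1\wedge\dots\wedge dx_n|^2.$$
Dividing gives $\nu_t\asymp|t_1|^{2(a-k-b_P)}|dx'|^2$ for $t_1\ne0$. Integrating over a fixed small polydisc in $x'$, we obtain
$$\Phi(t)\gtrsim|t_1|^{2\operatorname{ord}_PM}.$$
By (2), it follows that $\Phi^mw\lambda\gtrsim|t_1|^{2\operatorname{ord}_PL}|dt|^2$. So for $u\in W$, the function $t_1^{\operatorname{ord}_PL}u$ is locally square integrable, hence holomorphic. This holds near every point of a dense Zariski open subset of $P$.

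Choose an integer $l$ with $L\le lG$. Then $u$ is a holomorphic section of the line bundle $\mathcal O_S(lG)$ outside a Zariski closed set of codimension at least two. It extends over $S$ by normality, and it is rational by GAGA. The local bounds say that $\operatorname{div}u+L\ge0$. This proves (4).

In particular, $W$ is finite dimensional. Let $u_1,\dots,u_J$ be an orthonormal basis.

### Step 4. The system has enough sections

We claim that
$$\sum_j|u_j|^2\ \gtrsim\ \|G\|^2\,\Phi^{-m}\qquad\text{almost everywhere on }U.\tag{5}$$

Let $Z=V\times_U\dots\times_UV$, with $m$ factors and projection $p:Z\to U$. It is smooth and affine, hence Stein. Give it the volume form $\mu$ for which $\mu_s$ is the product measure $\nu_s^{\otimes m}$ on $Z_s=V_s^m$. This form is flat, because in coordinates $(z,x^1,\dots,x^m)$ its density is the product of the densities of $\nu$ at the points $(z,x^i)$. Also $\mu_s(Z_s)=\Phi(s)^m$.

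Fix $s$ with $\Phi(s)<\infty$, and let $F$ be the function given by Lemma 2. By Fubini's theorem, for almost every $t\in U$ and almost every choice of $m-1$ of the variables in $V_t$, the function $F$ is square integrable in the remaining variable. By $(*)$ it is constant in that variable. So the derivatives of $F$ along the fibres of $p$ vanish almost everywhere, and hence everywhere. The fibres are connected, so $F=u\circ p$ with $u$ holomorphic on $U$ and $u(s)=1$.

Since $1+|z-z(s)|^2\le2(1+|z|^2)(1+|z(s)|^2)$, the estimate of Lemma 2 gives
$$\|u\|_W^2\le2^{n+2}C_n\,\Phi(s)^m/w(s).$$
Thus $u\in W$. By the Cauchy–Schwarz inequality,
$$1=|u(s)|^2\le\|u\|_W^2\sum_j|u_j(s)|^2.$$
Together with (2), these two inequalities prove (5). They also show that $W\neq0$.

### Step 5. Choosing the boundary

For $c$ in the unit sphere of $\mathbb C^J$, put $u_c=\sum c_ju_j$. Let $dc$ be the unitarily invariant probability measure on the sphere. The number $\kappa=\int|c_1|^{-2/m}dc$ is finite because $m\ge2$. By invariance and (5),
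$$\int|u_c|^{-2/m}\,dc=\kappa\Big(\sum_j|u_j|^2\Big)^{-1/m}\lesssim\|G\|^{-2/m}\,\Phi$$
almost everywhere on $U$. Multiply by $\|A+\frac2mG\|^{-2}\lambda$ and integrate over $U$. The right side has finite integral by (3). So by Fubini's theorem some $u=u_c\ne0$ satisfies
$$\int_U\big\|A+\tfrac2mG+\tfrac1m\operatorname{div}u\big\|^{-2}\,|dz|^2<\infty.\tag{6}$$
Put
$$B'=A+\tfrac2mG+\tfrac1m\operatorname{div}u-K_S=\Delta_S+\tfrac1m(L+\operatorname{div}u).$$
Then $K_S+B'\sim_{\mathbb Q}A+\frac2mG$ is $\mathbb Q$-Cartier. The pair $(S,B')$ is sub klt by (6) and Lemma 1, and $B'\ge\Delta_S$ by (4).

Finally, take $l\geq 2$ large and divisible, and let $R$ be a general member of the very ample system $|l(\varepsilon H-\frac2mG)|$. Put $B=B'+\frac1lR$. By Bertini's theorem on a log resolution of $(S,B')$, the pair $(S,B)$ is sub klt. Moreover $B\ge\Delta_S$ and $K_S+B\sim_{\mathbb Q}A+\varepsilon H$. By Step 1, this proves the theorem. ∎

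## 4. Proof of Lemma 2

A reader who accepts the Ohsawa–Takegoshi theorem may skip this section.

For a semipositive $(1,1)$-form $\Theta$ and a $(0,1)$-form $\beta$, let $|\beta|^2_\Theta$ be the pointwise infimum of the numbers $c\ge0$ with $i\bar\beta\wedge\beta\le c\,\Theta$. It is $\infty$ if there is no such $c$. The Cauchy–Schwarz inequality gives
$$|\beta_1+\beta_2|^2_{\Theta_1+\Theta_2}\le|\beta_1|^2_{\Theta_1}+|\beta_2|^2_{\Theta_2}.\tag{7}$$

**Hörmander's estimate** ([Hö]; for this form see [De1, §§4–5]). *Let $\Omega$ be a Stein manifold with a flat volume form $\mu$. Let $\varphi$ be plurisubharmonic, with $i\partial\bar\partial\varphi\ge\Theta$ for a continuous semipositive form $\Theta$. Let $\beta$ be a $\bar\partial$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients. Then $\bar\partial v=\beta$ has a solution with*
$$\int_\Omega|v|^2e^{-\varphi}\mu\le\int_\Omega|\beta|_\Theta^2\,e^{-\varphi}\mu,$$
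*provided the right side is finite.*

This is the usual estimate for top-degree forms with values in $K_\Omega^{-1}$, equipped with the flat metric defined by $\mu$.

*Proof of Lemma 2.* Assume that $z(s)=0$, and write $z$ for $z\circ p$. Fix a Stein open set $\Omega\Subset Z$. Fix a smooth function $\chi_0:\mathbb C^n\to[0,1]$ that is compactly supported in the unit ball and equals $1$ on the ball of radius $1/2$.

For small $\delta\in(0,1)$, let $U_\delta$ be the neighbourhood of $s$ that $z$ maps isomorphically onto the ball of radius $\delta$. Let $\chi=\chi_0(z/\delta)$ on $p^{-1}(U_\delta)$, and $\chi=0$ elsewhere. Put
$$\tau=\log(1+|z|^2),\qquad\sigma=\log(\delta^2+|z|^2),\qquad\rho=\tau-\sigma\ge0,$$
$$\psi=n\log|z|^2+2\tau,\qquad\eta=2+\rho-e^{-\rho}.$$
With primes denoting derivatives in $\rho$, we have $\eta\ge1$, $1\le\eta'\le2$, and
$$q:=\eta'^2-\eta\eta''=\eta'^2+\eta e^{-\rho}\le6.$$
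The functions $\sigma$, $\tau$ and $\log|z|^2$ are plurisubharmonic, and
$$-i\partial\bar\partial\log\eta=\frac{\eta'}{\eta}\,(i\partial\bar\partial\sigma-i\partial\bar\partial\tau)+\frac q{\eta^2}\,i\partial\rho\wedge\bar\partial\rho.$$
Therefore
$$i\partial\bar\partial(\psi-\log\eta)\ \ge\ \frac1\eta\,i\partial\bar\partial\sigma+\frac q{\eta^2}\,i\partial\rho\wedge\bar\partial\rho.\tag{8}$$

The form $\bar\partial\chi$ is a combination of the $d\bar z_j$ and vanishes near $\{z=0\}$. So Hörmander's estimate, with $\Theta=2i\partial\bar\partial\tau$, solves $\bar\partial v=\bar\partial\chi$ in $L^2(\Omega,e^{-\psi}\mu)$. Let $v$ be the solution of least norm. It is orthogonal to the holomorphic functions in that space.

Since $\eta$ and $1/\eta$ are bounded on $\Omega$, the function $v/\eta$ is orthogonal to the holomorphic functions in $L^2(\Omega,\eta e^{-\psi}\mu)$. In this second space it is therefore the solution of least norm of the $\bar\partial$-equation with right side
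$$\bar\partial(v/\eta)=\frac1\eta\,\bar\partial\chi-\frac{\eta'}{\eta^2}\,v\,\bar\partial\rho.$$
Apply Hörmander's estimate with the weight $\psi-\log\eta$. By (7) and (8),
$$\int_\Omega\frac{|v|^2}\eta\,e^{-\psi}\mu\ \le\ \int_\Omega\Big(|\bar\partial\chi|^2_{i\partial\bar\partial\sigma}+\frac{\eta'^2}{\eta q}|v|^2\Big)e^{-\psi}\mu.$$
All these integrals are finite, and $\frac1\eta-\frac{\eta'^2}{\eta q}=\frac{e^{-\rho}}q\ge\frac{e^{-\rho}}6$. Hence
$$\int_\Omega|v|^2e^{-\rho-\psi}\mu\le6\int_\Omega|\bar\partial\chi|^2_{i\partial\bar\partial\sigma}\,e^{-\psi}\mu.\tag{9}$$

On the left of (9),
$$e^{-\rho-\psi}\ge|z|^{2-2n}(1+|z|^2)^{-3}\ge(1+|z|^2)^{-n-2}.$$
On the right, the substitution $z=\delta\zeta$ shows that $|\bar\partial\chi|^2_{i\partial\bar\partial\sigma}$ is bounded by a constant depending only on $\chi_0$. On its support, $e^{-\psi}\le(2/\delta)^{2n}$. So the holomorphic function $F=\chi-v$ satisfies
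$$\int_\Omega\frac{|F|^2}{(1+|z|^2)^{n+2}}\,\mu\ \le\ C'_n\,\delta^{-2n}\,\mu\big(\Omega\cap p^{-1}(U_\delta)\big).\tag{10}$$

Near $Z_s\cap\Omega$, the function $v$ is holomorphic and $|v|^2|z|^{-2n}$ is locally integrable. This forces $v=0$ on $Z_s\cap\Omega$, so $F=1$ there.

Since $\overline\Omega$ is compact and $p$ is a submersion,
$$\limsup_{\delta\to0}\ \delta^{-2n}\mu\big(\Omega\cap p^{-1}(U_\delta)\big)\le\frac{\pi^n}{n!}\,\mu_s(Z_s).$$
Thus, for small $\delta$, (10) is the required estimate on $\Omega$, with a constant depending only on $n$. Exhaust $Z$ by such sets $\Omega$. By Montel's theorem, a subsequence of the resulting functions converges locally uniformly. The limit equals $1$ on $Z_s$, and it satisfies the estimate by Fatou's lemma. ∎
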